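\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Ran}{\operatorname{ran}}
\newcommand{\Hq}{H^1_{qp}(\Omega)}

\title[A short proof of gap localization]{A short proof of gap localization of TE-modes by weak line defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Brown, Hoang, Plum, Radosz and Wood that weak line defects localize TE-modes in the band gaps of a photonic crystal with discontinuous coefficients. It is shown that raising the dielectric function from $\eps_0$ to $\eps_1$ creates an eigenvalue in the gap $(\Lambda_0,\Lambda_1)$ whenever $\norm{\eps_1/\eps_0}_\infty<\Lambda_1/\Lambda_0$, with no assumption on the band edge. This hypothesis is weaker than the one the original argument requires. The inequality printed in the original theorem omits a weight $\eps_0$. We recover it verbatim in units where $\eps_0\le1$, and show by an example that it is not sufficient in arbitrary units.
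\end{abstract}

\maketitle

\section{Introduction}

A photonic crystal does not transmit waves whose frequency lies in a band gap. A line defect may create modes at such frequencies which travel along the defect and decay away from it. The question considered here is whether this already happens for very weak defects.

For Schr\"odinger operators, weak localization in gaps was proved by Parzygnat et al.\ \cite{PLAJ}, who test the square of the shifted operator with a slowly cut off Bloch wave. TM-modes were treated in \cite{BHPW}. For TE-modes the defect changes the principal part, whose coefficient is discontinuous, so that a cut off Bloch wave need not lie in the domain of the operator. This case was settled by Brown, Hoang, Plum, Radosz and Wood \cite{BHPRW}, and extended to several bands in \cite{multi}. Their proof constructs a Birman--Schwinger operator on a subspace of $H^{-1}$, proves its compactness through exponentially weighted estimates, and follows its lowest eigenvalue across the gap by means of Bloch expansions. More recently, Kirsch and Schweizer \cite{KS} developed a general theory, which includes systems, showing that small sign-definite perturbations of this geometric type reduce every gap.

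The proof given here works with quadratic forms in $L^2$ and with a single Bloch wave. Suppose that the defect creates no spectrum in the gap. We correct the cut off Bloch wave by a function from the lower bands of the crystal, so that it has no component below the gap for the \emph{perturbed} operator. Its perturbed energy is then at least that of the upper gap edge. But the cut-off costs almost no energy, the correction cannot raise the energy by much, and the defect lowers it by a fixed amount.

The test function is in the spirit of \cite{PLAJ}. The comparison of two spectral projections comes from the proof of the minimax principle in gaps of Griesemer, Lewis and Siedentop \cite{GLS}; see also Seelmann \cite{See}. We prove the small part of this that we need. As in \cite{BHPRW}, the last step is unique continuation \cite{Ale}.

The proof occupies Sections \ref{sec:op} and \ref{sec:main}. The appendix is independent of it, and explains why the constant printed in \cite{BHPRW} has to be amended. Quotations from \cite{BHPRW} refer to the arXiv version of November 2015.

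\section{Problem statement}

Time-harmonic TE-modes in a medium with dielectric function $\eps(\bx)$, $\bx=(x,y)$, are the weak solutions of
\begin{equation}\label{eq:TE}
-\nabla\cdot\eps^{-1}\nabla u=\lambda u .
\end{equation}
The background $\eps_0$ is $\Z^2$-periodic. Let $(\Lambda_0,\Lambda_1)$, with $0\le\Lambda_0<\Lambda_1$, be one of its band gaps, and let $\bk^0=(k_x^0,k_y^0)$ be any quasi-momentum at which a band function takes the value $\Lambda_1$. Thus there is a Bloch wave $0\ne\psi\in H^1_{\rm loc}(\R^2)$ with
\begin{equation}\label{eq:psi}
-\nabla\cdot\eps_0^{-1}\nabla\psi=\Lambda_1\psi,\qquad
\psi(\bx+\bm)=e^{i\bk^0\cdot\bm}\psi(\bx)\quad(\bm\in\Z^2).
\end{equation}

\subsection{Line defects}
The perturbed medium $\eps_1$ has period $1$ in $x$ and agrees with $\eps_0$ for $|y|>R$. Our standing assumptions are those of \cite{BHPRW}:
\begin{enumerate}
\item[(i)] $\eps_0,\eps_1\in L^\infty(\R^2)$ have a positive lower bound;
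\item[(ii)] $\eps_1\ge\eps_0$;
\item[(iii)] $\eps_1>\eps_0$ on some ball $D$.
\end{enumerate}
In \cite{BHPRW} it is also assumed that, for $k_x=k_x^0$, the band reaches $\Lambda_1$ at only one value of $k_y$. We do not need this. Put $\Omega=(0,1)\times\R$ and
\[
\rho=\norm{\frac{\eps_1}{\eps_0}}_\infty,\qquad
\delta=\norm{\frac1{\eps_0}-\frac1{\eps_1}}_\infty .
\]

\begin{theorem}\label{thm}
Assume (i)--(iii) and
\begin{equation}\label{cond}
\rho\,\Lambda_0<\Lambda_1 .
\end{equation}
Then, for some $\lambda\in(\Lambda_0,\Lambda_1)$, equation \eqref{eq:TE} with $\eps=\eps_1$ has a nontrivial solution $u\in L^2(\Omega)$ satisfying $u(x+1,y)=e^{ik_x^0}u(x,y)$.
\end{theorem}

Theorem 2.1 of \cite{BHPRW} states the same conclusion under the condition
\begin{equation}\label{printed}
\rho\,\delta<\frac{\Lambda_1-\Lambda_0}{\Lambda_0+1}.
\end{equation}
The number $\delta$ enters in \cite[Lemma 5.5]{BHPRW} as a bound for the form $\int(\eps_0^{-1}-\eps_1^{-1})\nabla u\cdot\overline{\nabla v}$ with respect to the \emph{weighted} norm $(\int\eps_0^{-1}|\nabla u|^2+|u|^2)^{1/2}$. This bound is valid if $\eps_0\le1$. In general the Cauchy--Schwarz inequality gives instead the constant
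\[
\delta_*=\norm{\eps_0\Big(\frac1{\eps_0}-\frac1{\eps_1}\Big)}_\infty=1-\frac1\rho .
\]
So the argument of \cite{BHPRW} requires \eqref{printed} with $\delta_*$ in place of $\delta$. Theorem \ref{thm} covers both this statement and the printed one in its range of validity $\eps_0\le1$.

\begin{cor}\label{cor}
Under (i)--(iii), the conclusion of Theorem \ref{thm} holds in each of the following cases:
\begin{enumerate}
\item[(a)] \eqref{printed} holds with $\delta_*$ in place of $\delta$;
\item[(b)] \eqref{printed} holds as printed and $\Lambda_0\norm{\eps_0}_\infty\le\Lambda_0+1$, for instance $\eps_0\le1$;
\item[(c)] $\norm{\eps_0}_\infty\delta<1-\Lambda_0/\Lambda_1$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\rho\delta_*=\rho-1$ and $\delta_*\le\norm{\eps_0}_\infty\delta$. Hence (a) and (b) each give $\Lambda_0(\rho-1)<\Lambda_1-\Lambda_0$, while (c) gives $1/\rho>\Lambda_0/\Lambda_1$. Both inequalities are \eqref{cond}.
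\end{proof}

\begin{remark}
\begin{enumerate}
\item By (c), for any fixed background, all sufficiently weak defects create an eigenvalue in the gap.
\item Multiplying $\eps_0$ and $\eps_1$ by a constant divides the spectra by that constant, so one can always pass to units in which $\eps_0\le1$. Condition \eqref{cond} is invariant under this change, but \eqref{printed} is not.
\item The restriction in (b) cannot be dropped: Proposition \ref{prop:ex} gives media which satisfy all the printed hypotheses of \cite[Theorem 2.1]{BHPRW} and have no eigenvalue in the gap.
\end{enumerate}
\end{remark}

\section{The operator theoretic formulation}\label{sec:op}

Let $\Hq$ consist of those $u\in H^1_{\rm loc}(\R^2)$ with $u(x+1,y)=e^{ik_x^0}u(x,y)$ and $u|_\Omega\in H^1(\Omega)$, with the usual unweighted norm $\norm{\cdot}_{H^1}$. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. For $j=0,1$ and $\lambda\in\R$ put $a_j=1/\eps_j$ and
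\[
q_j^\lambda[u,v]=\int_\Omega\big(a_j\nabla u\cdot\overline{\nabla v}-\lambda u\overline v\big)\,d\bx,
\qquad q_j^\lambda[u]=q_j^\lambda[u,u],\qquad q_j=q_j^0 .
\]
Let $L_j\ge0$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $q_j$ on $\Hq$. We have to show that $L_1$ has an eigenvalue in $(\Lambda_0,\Lambda_1)$. Besides the spectral theorem and Rellich's theorem, we use two known facts.
\begin{enumerate}
\item[(F)] The spectrum of $L_0$ is the set of values of the band functions on the line $k_x=k_x^0$; see \cite{Kuch,FB}. In particular, it does not meet $(\Lambda_0,\Lambda_1)$.
\item[(U)] If $\eps\in L^\infty(\R^2)$ has a positive lower bound and $\lambda\in\R$, then a weak solution $u\in H^1_{\rm loc}(\R^2)$ of \eqref{eq:TE} which vanishes on a ball vanishes identically \cite[Theorem 1.1]{Ale}.
\end{enumerate}

For integers $n>R$, let $\chi_n(y)$ be the continuous function which equals $1$ for $|y|\le n$, equals $0$ for $|y|\ge2n$, and is linear in between. For any real bounded Lipschitz function $\chi(y)$, the product rule gives
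\begin{equation}\label{comm}
q_0^\lambda[\chi u,v]-q_0^\lambda[u,\chi v]
=\int_\Omega a_0\,\chi'\,\big(u\,\partial_y\overline v-\overline v\,\partial_yu\big)\,d\bx .
\end{equation}
Below, $C$ and $c$ denote positive constants that do not depend on $n$ or $m$.

The first lemma is the familiar stability of the essential spectrum under a local defect (compare \cite{FK}).

\begin{lemma}\label{lem:ev}
Every $\lambda\in\sigma(L_1)\setminus\sigma(L_0)$ is an eigenvalue of $L_1$.
\end{lemma}

\begin{proof}
Choose $w_m\in D(L_1)$ with $\norm{w_m}=1$ and $(L_1-\lambda)w_m\to0$. Put $\eta=1-\chi_n$ and $z_m=(L_0-\lambda)^{-1}(\eta w_m)$. Then $\norm{w_m}_{H^1}+\norm{z_m}_{H^1}\le C$. We use \eqref{comm}, the bound $|\eta'|\le1/n$, and the fact that $a_0=a_1$ on the support of $\eta$, to obtain
\[
\norm{\eta w_m}^2=q_0^\lambda[\eta w_m,z_m]
\le\big|q_1^\lambda[w_m,\eta z_m]\big|+\frac Cn
\le C\norm{(L_1-\lambda)w_m}+\frac Cn .
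\]
Hence, for a fixed large $n$, we have $\norm{\chi_nw_m}\ge1/2$ for all large $m$. A subsequence of $(w_m)$ converges weakly in $\Hq$ to some $w$, and $w\neq0$ by Rellich's theorem. In the limit, $q_1^\lambda[w,v]=0$ for all $v\in\Hq$, that is, $L_1w=\lambda w$.
\end{proof}

\section{Existence of spectrum for weak perturbations}\label{sec:main}

We abbreviate $B=q_0^{\Lambda_1}$ and use the test functions $u_n=\chi_n\psi\in\Hq$. The formula for $B[u_n]$ in the next proof is the IMS localization formula.

\begin{lemma}\label{lem:test}
We have $B[u_n]\le C/n$ and $|B[u_n,v]|\le Cn^{-1/2}\norm{v}_{H^1}$ for all $v\in\Hq$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $B[\psi,\chi_nv]=0$. So \eqref{comm} becomes
\[
B[u_n,v]=\int_\Omega a_0\,\chi_n'\,\big(\psi\,\partial_y\overline v-\overline v\,\partial_y\psi\big)\,d\bx .
\]
Taking $v=u_n$ and real parts gives $B[u_n]=\int_\Omega a_0|\chi_n'\psi|^2$. Now $|\psi|$ and $|\nabla\psi|$ are periodic, and $|\chi_n'|$ equals $1/n$ on $2n$ cells and $0$ elsewhere. Thus $\norm{\chi_n'\psi}^2+\norm{\chi_n'\partial_y\psi}^2\le C/n$, and both bounds follow.
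\end{proof}

Let $P_j$ be the spectral projection of $L_j$ for $[0,\Lambda_0]$. Note that $\Ran P_j\subset\Hq$. The following lemma is the only place where the size of the defect matters.

\begin{lemma}\label{lem:proj}
Under \eqref{cond}, for every $u\in L^2(\Omega)$ there is $e\in\Ran P_0$ with $P_1(u+e)=0$.
\end{lemma}

\begin{proof}
For $f\in\Ran P_1$, (F) and the inequality $a_0\le\rho a_1$ give
\[
\Lambda_1\norm{f-P_0f}^2\le q_0[f]\le\rho\,q_1[f]\le\rho\Lambda_0\norm f^2 .
\]
Hence $\langle P_1P_0f,f\rangle=\norm{P_0f}^2\ge(1-\rho\Lambda_0/\Lambda_1)\norm f^2$, so the bounded operator $P_1P_0$ is invertible on $\Ran P_1$. Solve $P_1P_0f=-P_1u$ and take $e=P_0f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By (F) and Lemma \ref{lem:ev}, it suffices to show that $\sigma(L_1)$ meets $(\Lambda_0,\Lambda_1)$. Suppose it does not. Choose $e_n\in\Ran P_0$ such that $v_n=u_n+e_n$ satisfies $P_1v_n=0$. The spectral measure of $v_n$ for $L_1$ is then carried by $[\Lambda_1,\infty)$, so $q_1^{\Lambda_1}[v_n]\ge0$. This says that
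\[
\int_\Omega(a_0-a_1)|\nabla v_n|^2\le B[v_n]=B[u_n]+2\operatorname{Re}B[u_n,e_n]+B[e_n].
\]
Since $q_0[e_n]\le\Lambda_0\norm{e_n}^2$, we have $B[e_n]\le-(\Lambda_1-\Lambda_0)\norm{e_n}^2\le-c\norm{e_n}_{H^1}^2$. With (ii) and Lemma \ref{lem:test}, we arrive at
\[
0\le\int_\Omega(a_0-a_1)|\nabla v_n|^2\le\frac Cn+\frac C{\sqrt n}\norm{e_n}_{H^1}-c\norm{e_n}_{H^1}^2 .
\]
This forces $\norm{e_n}_{H^1}\to0$, and hence the integral tends to $0$. On the support of $a_0-a_1$ we have $v_n=\psi+e_n$. Therefore
\[
\int_\Omega(a_0-a_1)|\nabla\psi|^2=0 .
\]
By (iii) and periodicity in $x$, $\nabla\psi=0$ on $D$. Then \eqref{eq:psi} gives $\Lambda_1\psi=0$ on $D$, and (U) gives $\psi\equiv0$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}

We have obtained weak localization of TE-modes without Green's functions, negative Sobolev spaces, Bloch expansions or regularity of the band functions. Of the band edge, only the existence of one Bloch wave was used, so degenerate edges need no separate treatment.

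The example below shows that the ratio $\rho$ cannot be left unrestricted. We do not know whether $\Lambda_1/\Lambda_0$ is the best possible bound for it.

\appendix
\section{A line defect without gap modes}

\begin{prop}\label{prop:ex}
There are piecewise constant $\eps_0,\eps_1$ and a band gap $(\Lambda_0,\Lambda_1)$ of $\eps_0$ such that (i)--(iii) and \eqref{printed} hold, the value $\Lambda_1$ is attained at $\bk^0=0$ and at no $\bk\in[-\pi,\pi]^2$ with $k_y\neq0$, and $L_1$ has no eigenvalue in $(\Lambda_0,\Lambda_1)$.
\end{prop}

The defect will be a shrunken copy of the crystal, scaled to have the same gap. The cell is a high-contrast cell of the kind studied by Hempel and Lienau \cite{HL}, and Step 3 is a form of Dirichlet--Neumann bracketing.

\begin{proof}
\emph{Step 1: the cell.} Let $Q=(0,1)^2$ and $S=(\frac14,\frac34)^2$. Let $a$ be $\Z^2$-periodic, with $a=1$ on $S$ and $a=T>1$ on $Q\setminus S$. Denote by $\alpha$ the first Dirichlet eigenvalue and by $\beta$ the first nonzero Neumann eigenvalue of $-\nabla\cdot a\nabla$ on $Q$. Then $\alpha\le\nu$, where $\nu$ is the first Dirichlet eigenvalue of $-\Delta$ on $S$.

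We claim that $\beta>\nu$ for large $T$. Otherwise, along a sequence $T\to\infty$, normalized Neumann eigenfunctions converge weakly in $H^1(Q)$ and strongly in $L^2(Q)$. The limit $u$ has mean zero, satisfies $\int_Q|u|^2=1$ and $\int_Q|\nabla u|^2\le\nu$, and equals a constant $\gamma$ outside $S$. Since $u-\gamma\in H^1_0(S)$,
\[
\nu(1+|\gamma|^2)=\nu\int_Q|u-\gamma|^2\le\int_Q|\nabla u|^2\le\nu .
\]
So $\gamma=0$ and $u$ is a Dirichlet ground state of $S$, which cannot have mean zero. This proves the claim, and we fix $T$ with $\alpha<\beta$.

\emph{Step 2: the media.} Fix an integer $\ell>\sqrt T$. For even $N$, define $\eps_j=1/a_j$ by
\[
a_0(\bx)=N^{-2}a(N\bx),\qquad
a_1(\bx)=\begin{cases}(\ell N)^{-2}a(\ell N\bx),&0<y<1,\\ a_0(\bx),&\text{otherwise.}\end{cases}
\]
The unit square is a cell of periodicity of $a_0$, and $a_1$ has period $1$ in $x$. For $0<y<1$,
\[
(\ell N)^{-2}\le a_1\le T(\ell N)^{-2}<N^{-2}\le a_0\le TN^{-2}.
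\]
Hence (i)--(iii) hold and $\rho\delta\le\ell^2T^2/N^2$. We fix $N$ so large that $\rho\delta<(\beta-\alpha)/(\alpha+1)$. Each medium is tiled by squares of side $h=1/N$ or $h=1/(\ell N)$ on which the coefficient is $h^2a(\bx/h)$. By scaling, every tile has first Dirichlet eigenvalue $\alpha$ and first nonzero Neumann eigenvalue $\beta$.

\emph{Step 3: no eigenvalues in $(\alpha,\beta)$.} Let $u$ be an eigenfunction with eigenvalue $\lambda$, either of $L_1$ (then put $G=\Omega$, $j=1$) or of the background problem on $Q$ with any quasi-momentum $\bk$ (then put $G=Q$, $j=0$). On each tile, let $d$ be the multiple of the Dirichlet ground state with the same mean as $u$. Then $\int_G|d|^2\le C\int_G|u|^2$ and $\int_Ga_j|\nabla d|^2=\alpha\int_G|d|^2$, so $d\in H^1_0(G)$. The function $w=u-d$ has mean zero on every tile. Testing the equation for $u=w+d$ with $w-d$ and taking real parts, we get
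\begin{equation}\label{brack}
0=\int_G\big(a_j|\nabla w|^2-\beta|w|^2\big)+(\beta-\lambda)\int_G|w|^2+(\lambda-\alpha)\int_G|d|^2 .
\end{equation}
The first integral is nonnegative on each tile. Hence $\lambda\notin(\alpha,\beta)$.

\emph{Step 4: the gap edges.} The coefficient $a_0$ is symmetric about the sides of its tiles. Extend the Dirichlet ground state of one tile by odd reflections, and a Neumann eigenfunction for $\beta$ by even reflections. This gives weak solutions in $\R^2$, for $\lambda=\alpha$ and $\lambda=\beta$ respectively, with period $2/N$ in both variables. As $N$ is even, they are Bloch waves with $\bk=0$. By Step 3, $(\Lambda_0,\Lambda_1)=(\alpha,\beta)$ is a band gap containing no eigenvalue of $L_1$, and \eqref{printed} holds by Step 2.

Finally, let $u$ be any Bloch wave with $\lambda=\beta$. By \eqref{brack}, $d=0$, and on each tile $u$ has mean zero and $\int(a_0|\nabla u|^2-\beta|u|^2)=0$. So $u$ solves the Neumann problem on each tile. For $s\in\{0,1/N\}$, the function $u(x,s+|y-s|)$ is therefore a weak solution in $\R^2$. It agrees with $u$ for $y>s$, hence everywhere by (U). Thus $u$ is even about both lines $y=0$ and $y=1/N$. It has period $2/N$ in $y$, and so $k_y=0$.
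\end{proof}

\end{document}
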